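\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\bar\partial}

\title{Conserved Charges of Open String Field Theory\\ and the Phase Space of ZZ-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Hamiltonian of Witten's open string field theory, evaluated on a general time-dependent solution, is an Ellwood invariant. The equality extends to arbitrary string vertices and to all symmetries induced by rigid closed string gauge transformations, and identifies their Noether charges with the charges proposed by Sen. We then determine the full perturbative phase space of $N$ ZZ-branes in $c=1$ string theory, and find that of the gauged inverted matrix oscillator.
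\end{abstract}

\tableofcontents

\section{Introduction}

A classical solution of open string field theory (OSFT) can be assigned an energy in two ways. One may construct the generator of time translations on the open string phase space, with no reference to gravity. Or one may read off the energy from the closed string fields that the solution sources, as Sen did for the rolling tachyon \cite{Sen02}. The second method applies to every rigid gauge transformation of the closed string field, and in $c=1$ string theory it gives infinitely many charges \cite{Sen04}. In Witten's cubic OSFT \cite{Witten1}, the coupling to an on-shell closed string $V$ is the Ellwood invariant $W(\Psi,V)$ \cite{HI,GRSZ,Ellwood}, which is linear in the string field $\Psi$. Agreement between the two definitions would therefore mean that the nonlinear Hamiltonian reduces on shell to a linear functional.

So far this has been shown only for special solutions. Baba and Ishibashi \cite{BI} related the energy of a static solution to the Ellwood invariant of $V_D=c\tilde c\,\partial X^0\bp X^0$, a relation that need not survive once the solution involves $X^0$ \cite{AS}. Cho, Mazel and Yin \cite{CMY} regulated Witten's symplectic form \cite{Witten2} and recovered Sen's energy along the rolling tachyon family on a single ZZ-brane. Their argument fixes the energy up to a constant, and assumes Ellwood's conjecture for a pure ghost operator. Bernardes, Erler and F{\i}rat then gave general formulas for the symplectic form \cite{BEF0} and the Noether charges \cite{BEFcharges} of a nonlocal theory, and tested the former on rolling tachyons, moving lumps and electric fields \cite{BEF1,BEF2,BEF3}. Most recently, Bernardes and Poletti \cite{BP} evaluated the resulting Hamiltonian on the Erler--Maccaferri solution, and reproduced the rolling tachyon energy exactly. They left as an open problem to write this Hamiltonian as an Ellwood invariant.

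In this paper we solve that problem. Our main result, derived in section \ref{sec:cubic}, is that the energy of a solution of cubic OSFT, measured from the reference brane, is
\begin{equation}\label{main}
E(\Psi)=\frac{1}{\pi i g_o^2}\,W(\Psi,c\tilde c\,U),
\end{equation}
where $U$ is a matter primary of weight $(1,1)$ that is localized in time. If the brane has a flat transverse direction $Y$, then
\begin{equation}\label{Uflat}
U=\frac12\sum_\pm \rho(X^\pm)\,\partial X^\pm\bp X^\pm ,\qquad X^\pm=X^0\pm Y,
\end{equation}
with $\rho$ a profile of unit integral. On ZZ-branes there is no such direction, and we construct $U$ from Liouville primaries instead. The solution may be in any gauge, may contain secular terms, and need not be connected to $\Psi=0$ through other solutions. There is no undetermined constant, and Ellwood's conjecture is not used.

In section \ref{sec:general} we remove the restrictions on the vertices, on the spatial CFT, and on the symmetry. For a BRST-closed state $\Lambda$ of the closed string at ghost number one, we show that the Noether charge of the induced open string symmetry is
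\begin{equation}\label{general}
H_\Lambda(\Psi)=-\frac{1}{g_o^2}\,W(\Psi,Q_B\widehat\Lambda).
\end{equation}
Here $\widehat\Lambda$ vanishes in the far past and approaches $\Lambda$ in the far future, and $W$ is the disc coupling of open-closed string field theory. The right-hand side is Sen's charge. When $\Lambda$ comes from a worldsheet current, we also show that the induced symmetry is the usual linear one, up to gauge transformations.

In section \ref{sec:zz} we turn to a working assumption of \cite{CMY}, that the rolling tachyons exhaust the phase space near the ZZ-brane. We prove it to all orders in perturbation theory, for any number $N$ of branes, and identify the symplectic form and Hamiltonian with those of the gauged inverted matrix oscillator.

As in the works above, we assume throughout that the string fields are regular enough for sums over levels to converge and for the vertices to obey their usual algebraic identities. Boundary terms in time are the source of the charges, and we keep track of them explicitly, for the class of time dependences specified in section \ref{sec:time}.

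\section{Symplectic form and Noether charges}
\label{sec:charges}

In this section we recast the constructions of \cite{BEF0,BEFcharges} in a form suited to our purpose. Those references switch on a field variation by multiplying it with a smooth step function of time. We will need the freedom to switch it on in other ways.

We consider the bosonic OSFT of a static brane, whose matter boundary CFT (BCFT) is the product of a Neumann boson $X^0$ and a $c=25$ theory. We assume that there are no spatial boundary terms, as is the case for pointlike or compact branes. For now the vertices are arbitrary. The variation of the action is
\begin{equation}
\delta S=-\frac{1}{g_o^2}\langle\delta\Psi,\cE(\Psi)\rangle,
\end{equation}
where $\langle\,,\rangle$ is the BPZ product and $\cE(0)=0$. We write $Q_\Psi$ for the kinetic operator around $\Psi$, so that $\delta\cE=Q_\Psi\delta\Psi$. In the cubic theory $\cE=Q_B\Psi+\Psi*\Psi$ and $Q_\Psi=Q_B+[\Psi,\cdot\,\}$ (see Appendix \ref{app:conv} for conventions). Gauge invariance and cyclicity give
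\begin{equation}\label{axioms}
Q_\Psi\cE(\Psi)=0,\qquad \langle Q_\Psi A,B\rangle=-(-1)^A\langle A,Q_\Psi B\rangle,
\end{equation}
the latter up to boundary terms in time. On a solution, $Q_\Psi^2=0$.

\subsection{Time dependence of string fields}
\label{sec:time}

The coefficients in the oscillator expansion of an open or closed string field are functions $f(t)$ of the zero mode of $X^0$. We call the field \emph{extended} if each coefficient is a finite sum of terms $t^ne^{kt}$, with complex frequencies $k$. For a series in some parameters, this is required order by order. Solutions and their variations will always be extended. This includes static solutions, and perturbative expansions in exponential modes around them, with or without secular terms.

We call a field \emph{retarded} if its coefficients take the form
\begin{equation}\label{retarded}
f(t)=\int_\Gamma\frac{dk}{2\pi i}\,\tilde f(k)e^{kt}.
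\end{equation}
Here $\tilde f$ is meromorphic with finitely many poles, and decays faster than any Gaussian in every vertical strip. The contour $\Gamma$ is a vertical line to the right of the poles. By shifting $\Gamma$ we see that, with errors smaller than any exponential, $f$ vanishes in the far past and agrees in the far future with the extended function
\begin{equation}
f^+(t)=\sum{\rm Res}\,\tilde f(k)e^{kt}.
\end{equation}
A retarded field $A$ is \emph{localized} if $A^+=0$, or equivalently if there are no poles. A \emph{lift} of an extended field $A$ is a retarded field $\widehat A$ with $\widehat A^+=A$.

Lifts always exist. Choose an entire function $\tilde\rho(k)$ with the above decay and with $\tilde\rho(0)=1$, for instance $e^{-k^4}$. Its transform (\ref{retarded}) is the profile $\rho$ in (\ref{Uflat}). Multiplication by the smooth step
\begin{equation}
\sigma(t)=\int_\Gamma\frac{dk}{2\pi i}\frac{\tilde\rho(k)}{k}e^{kt}
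\end{equation}
then gives a lift $\sigma A$.

The matrix elements of $Q_B$ and of the vertices, between states of definite level, are polynomials times Gaussians in the frequencies, integrated over compact sets of moduli. They are therefore entire, with at most Gaussian growth. They act on (\ref{retarded}) by multiplying $\tilde f$ with such a function and shifting its argument, and powers of $t$ are obtained by differentiating with respect to a frequency. Two properties follow.
\begin{itemize}
\item[(i)] A string product with one retarded entry and otherwise extended entries is retarded, and the operation $A\mapsto A^+$ commutes with the product.
\item[(ii)] A vertex or BPZ product with one localized entry and otherwise extended entries is finite, and obeys cyclicity and BRST integration by parts without boundary terms.
\end{itemize}

\subsection{The symplectic form}

Let $\Psi$ be a solution, and let $\phi_1,\phi_2$ be tangent vectors, $Q_\Psi\phi_i=0$. By (i) the field $Q_\Psi\widehat\phi_2$ is localized, and so we may define
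\begin{equation}\label{Omega}
\Omega(\phi_1,\phi_2)=-\frac{1}{g_o^2}\langle\phi_1,Q_\Psi\widehat\phi_2\rangle.
\end{equation}
Two lifts differ by a localized field $\eta$, and $\langle\phi_1,Q_\Psi\eta\rangle=\langle Q_\Psi\phi_1,\eta\rangle=0$ by (ii). Hence $\Omega$ does not depend on the lift. For $\widehat\phi_2=\sigma\phi_2$ we have $Q_\Psi\widehat\phi_2=[Q_\Psi,\sigma]\phi_2$, and (\ref{Omega}) is the symplectic form of \cite{BEF0}. For tachyons $\phi_i=c\,T_i(X^0)$ at $\Psi=0$ it reduces to
\begin{equation}\label{wronskian}
\Omega(\phi_1,\phi_2)=-\frac{1}{g_o^2}\int dt\,T_1(\ddot\sigma T_2+2\dot\sigma\dot T_2)=\frac{1}{g_o^2}(\dot T_1T_2-T_1\dot T_2).
\end{equation}

\subsection{Noether charges}
\label{sec:noether}

Consider a field variation $\eta(\Psi)$, given as a power series in $\Psi$ built from the operations above. We call it retarded if each term contains one retarded ingredient, such as $\sigma$. Let $\cN_\eta$ be the Euler--Lagrange derivative of $\langle\eta,\cE\rangle$,
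\begin{equation}\label{Ndef}
\cN_\eta(\Psi)=Q_\Psi\eta(\Psi)+\eta'(\Psi)^{\sf T}\cE(\Psi),
\end{equation}
where $\eta'$ is the linearization of $\eta$ and ${\sf T}$ is the BPZ transpose. An extended variation $\xi$ is a symmetry of the action if $\cN_\xi=0$ for all $\Psi$. In that case $\cN_{\widehat\xi}$ is localized for any lift $\widehat\xi$, even off shell, and we define the charge
\begin{equation}\label{Hdef}
H_\xi(\Psi)=-\frac{1}{g_o^2}\int_0^1ds\,\langle\Psi,\cN_{\widehat\xi}(s\Psi)\rangle.
\end{equation}
For $\widehat\xi=\sigma\xi$, and with $\Xi=-\xi'^{\,\sf T}$, the symmetry condition gives $\cN_{\widehat\xi}=[Q_\Psi,\sigma]\xi-[\Xi,\sigma]\cE$. Thus (\ref{Hdef}) is the charge of \cite[eq.~(2.49)]{BEFcharges}. The energy $E$ is the charge of $\xi=\partial_t\Psi$, and in the cubic theory it is the Hamiltonian of \cite{BP}. We will need three properties of (\ref{Hdef}).

\subsubsection{Hamilton's equation}

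Write a term of $\cN_{\widehat\xi}$ as a symmetric multilinear map $\cN^{(n)}$, and consider
\[
\langle a_0,\cN^{(n)}(a_1,\dots,a_n)\rangle,\qquad a_i\propto e^{k_it}.
\]
When ${\rm Re}\sum k_i$ is sufficiently negative, the corresponding time integral in $\langle\widehat\xi,\cE\rangle$ converges. Our expression is then a derivative of that functional, and so it is symmetric in all $n+1$ entries. It is entire in the $k_i$ because $\cN_{\widehat\xi}$ is localized, and the symmetry therefore holds for all extended entries. It follows that $\delta H_\xi=-g_o^{-2}\langle\delta\Psi,\cN_{\widehat\xi}\rangle$. On a solution $\cN_{\widehat\xi}=Q_\Psi\widehat\xi$, and for any tangent vector $\phi$ we obtain
\begin{equation}\label{hamilton}
\delta_\phi H_\xi=\Omega(\phi,\xi).
\end{equation}

\subsubsection{Independence of the lift}

If we change $\widehat\xi$ by a localized variation $\eta$, then by (ii) the charge changes by
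\begin{equation}
-\frac{1}{g_o^2}\int_0^1ds\,\frac{d}{ds}\langle\eta(s\Psi),\cE(s\Psi)\rangle=-\frac{1}{g_o^2}\langle\eta(\Psi),\cE(\Psi)\rangle.
\end{equation}
This vanishes on every solution. Note that the intermediate fields $s\Psi$ need not be solutions.

\subsubsection{Gauge transformations carry no charge}
\label{sec:gauge}

A gauge transformation, including a possible term that vanishes on shell, has the form
\begin{equation}\label{gauge}
\xi=Q_\Psi\epsilon(\Psi)+M(\Psi)\cE(\Psi),\qquad M^{\sf T}=-M.
\end{equation}
We choose the lift $\widehat\xi=Q_\Psi\widehat\epsilon+\frac12(\sigma M+M\sigma)\cE$, with $\widehat\epsilon$ any lift of $\epsilon$. Whenever the time integral converges we have $\langle\widehat\xi,\cE\rangle=0$, by (\ref{axioms}) for the first term and by antisymmetry for the second. Analyticity in the frequencies then gives $\cN_{\widehat\xi}=0$, and hence $H_\xi=0$.

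\section{The energy in cubic OSFT}
\label{sec:cubic}

We now specialize to Witten's vertex. Our strategy is to find a lift of the time translation for which $\cN_{\widehat\xi}$ does not depend on $\Psi$.

\subsection{A clock at the midpoint}
\label{sec:clock}

We call a bulk operator $\mathcal O$ \emph{admissible} if it is annihilated by $L_n,\tilde L_n,b_n,\tilde b_n$ for all $n\geq0$. The Virasoro conditions make it insensitive to the singular conformal maps at the string midpoint. The antighost conditions allow the $b$-ghost line integrals in Siegel gauge and wedge-based solutions, which reach the midpoint, to be moved freely. Let $\mathcal O\bI$ be the identity string field with $\mathcal O$ inserted at the midpoint. For admissible $\mathcal O$ we have the standard relations
\begin{equation}\label{central}
[\mathcal O\bI,A\}=0,\qquad Q_B(\mathcal O\bI)=(Q_B\mathcal O)\bI,
\end{equation}
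which underlie the gauge invariance of $W(\Psi,V)=\langle\Psi,V\bI\rangle$. The only midpoint operators that we use are of the form $\chi$, $cJ$, $\tilde c\tilde J$ and $c\tilde cU$, with matter primaries of weights $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ respectively. All of these are admissible.

By a \emph{clock} we mean a family of weight $(0,0)$ matter primaries $\chi_k$, of frequency $k$ and entire in $k$, such that
\begin{equation}\label{clock}
\chi_k=1+kX^0+O(k^2).
\end{equation}
If the brane has a flat transverse direction $Y$, we take
\begin{equation}\label{flatclock}
\chi_k=e^{kX^0}\cosh(kY),
\end{equation}
which is a symmetrized version of the lightcone midpoint time of \cite{EG}. The same works for a flat worldvolume direction along which the string fields carry no momentum, with $Y$ the T-dual coordinate.

On $(1,1)$ ZZ-branes \cite{ZZ}, the Liouville sector of the open string consists of Virasoro descendants of the identity. Let $\Phi_h$ be the bulk Liouville primary of weight $(h,h)$, $h>1$, normalized so that $\langle\Phi_h(z,\bar z)\rangle=|z-\bar z|^{-2h}$ on the upper half plane. The Ward identities determine its correlator with any number of open string states to be $|z-\bar z|^{-2h}$ times a polynomial in $h$. These correlators, and all identities among them, therefore continue to every complex $h$. At $h=0$ they coincide with the correlators without insertion. We may thus take
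\begin{equation}\label{zzclock}
\chi_k=e^{kX^0}\Phi_{-k^2/4}.
\end{equation}
No correlator below contains more than one clock, so the Liouville OPE is never needed. This way of compensating a conformal weight is borrowed from \cite{KMS}, where it was used to define generalized Ellwood invariants.

Both clocks have at most Gaussian growth in $k$, so that (i) and (ii) apply to the retarded operators
\begin{equation}\label{ThetaF}
\Theta=\int_\Gamma\frac{dk}{2\pi i}\frac{\tilde\rho(k)}{k}\chi_k,\qquad
F=\int_\Gamma\frac{dk}{2\pi i}\frac{\tilde\rho(k)}{k^2}\chi_k .
\end{equation}
They are primaries of weight $(0,0)$, with $\Theta^+=1$ and $F^+=X^0+\tilde\rho'(0)$. Since $L_1L_{-1}F=2L_0F=0$, the derivatives $\partial F$ and $\bp F$ are again primaries, and so is
\begin{equation}\label{Udef}
U\equiv\partial\bp F=\int_\Gamma\frac{dk}{2\pi i}\,\tilde\rho(k)\,U_k,\qquad U_k=\frac{\partial\bp\chi_k}{k^2}.
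\end{equation}
By (\ref{clock}) and $\partial\bp X^0=0$, the operator $U_k$ is regular at $k=0$. Hence $U$ is localized. For the clock (\ref{flatclock}) it is given by (\ref{Uflat}).

\subsection{Witten's symplectic form without a projector}
\label{sec:witten}

Choosing the lift $\widehat\phi_2=\Theta\bI*\phi_2$ in (\ref{Omega}) and using (\ref{central}), we find
\begin{equation}\label{OmegaW}
\Omega(\phi_1,\phi_2)=\frac{1}{g_o^2}\int (Q_B\Theta)\bI*\phi_1*\phi_2 .
\end{equation}
This is Witten's formula \cite{Witten2}. With the clock (\ref{zzclock}) it is nonsingular also on ZZ-branes, where lightcone time is not available.

Suppose that the fields are free of secular terms, that is, of powers of $t$. The time integral then turns (\ref{OmegaW}) into a finite sum $\sum_k\tilde\rho(k)\Omega_k$, where $-k$ runs over the total frequencies. The values of $\tilde\rho$ at finitely many nonzero points can be changed at will without changing $\Omega$, and so only $k=0$ contributes. In this term the midpoint insertion is
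\[
\lim_{k\to0}k^{-1}Q_B\chi_k=c\partial X^0+\tilde c\bp X^0,
\]
and the volume of time is divided out. This is the prescription that \cite{CMY} obtained with a projector onto weight zero. Its agreement with the form of \cite{BEF0} was explained in \cite{BEF1} using a lightcone direction. We see that it holds on ZZ-branes as well, and that (\ref{OmegaW}) is its extension to secular solutions.

\subsection{The energy as an Ellwood invariant}

Time translations are generated by the closed one-form
\begin{equation}
j=\frac{1}{2\pi i}\left(\partial X^0dw-\bp X^0d\bar w\right),\qquad Q_Bj=d\Lambda,\qquad \Lambda=\frac{1}{2\pi i}\left(c\partial X^0-\tilde c\bp X^0\right).
\end{equation}
Namely $\partial_t=P_L+P_R$, where $P_L=\int_1^ij$ and $P_R=\int_i^{-1}j$ are integrals over the two halves of the string. The gluing rule of the star product gives
\begin{equation}
(P_LA)*B=P_L(A*B),\qquad A*(P_LB)=-(P_RA)*B.
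\end{equation}
Following Horowitz and Strominger \cite{HS}, we consider the gauge parameter $\epsilon=P_L\bI$. It obeys $\epsilon*\Psi-\Psi*\epsilon=\partial_t\Psi$. Since $\Lambda$ vanishes on the boundary, it also obeys $Q_B\epsilon=\Lambda\bI$. Therefore, for every $\Psi$,
\begin{equation}\label{HS}
\partial_t\Psi=\Lambda\bI-Q_\Psi\epsilon .
\end{equation}

We lift the two terms of (\ref{HS}) in different ways. For the first we use the admissible operator
\begin{equation}\label{Lhat}
\widehat\Lambda=\frac{1}{2\pi i}\left(c\,\partial F-\tilde c\,\bp F\right),\qquad \widehat\Lambda^+=\Lambda .
\end{equation}
From $Q_B(c\partial F)=-c\tilde c\,\partial\bp F$ and $Q_B(\tilde c\bp F)=c\tilde c\,\partial\bp F$ we obtain
\begin{equation}\label{QLhat}
Q_B\widehat\Lambda=-\frac{1}{\pi i}\,c\tilde c\,U .
\end{equation}
For the second we define $\widehat\epsilon$ by inserting $\Theta$ into $P_L\bI$ at the point $w=e^{i\pi/4}$, with the contour of $P_L$ indented so as to pass on one side of it. We do not need this insertion to commute with other string fields, and so we can keep it away from the midpoint. No two operators then collide in $\widehat\epsilon$ or in $Q_B\widehat\epsilon$. In particular we avoid the anomaly of \cite{HS}, which arises when $P_L$ meets a midpoint insertion of $X^0$.

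By (\ref{HS}), the variation
\begin{equation}
\widehat\xi=\widehat\Lambda\bI-Q_\Psi\widehat\epsilon
\end{equation}
is a lift of $\partial_t\Psi$. Its second term does not contribute to $\cN_{\widehat\xi}$, by section \ref{sec:gauge}. Its first term is independent of $\Psi$ and anticommutes with it. From (\ref{Ndef}), (\ref{central}) and (\ref{QLhat}) we conclude that
\begin{equation}
\cN_{\widehat\xi}(\Psi)=Q_\Psi(\widehat\Lambda\bI)=-\frac{1}{\pi i}\,(c\tilde c\,U)\bI
\end{equation}
for all $\Psi$, on shell or not. The integral over $s$ in (\ref{Hdef}) is now trivial. Since the charge of a solution does not depend on the lift, we arrive at
\begin{equation}\label{main2}
E(\Psi)=\frac{1}{\pi ig_o^2}\,W(\Psi,c\tilde c\,U),
\end{equation}
which is (\ref{main}). By (\ref{hamilton}), this linear functional generates time translations with respect to (\ref{OmegaW}).

\subsection{Comparison to earlier results}
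\label{sec:compare}

For a solution without secular terms, the argument of section \ref{sec:witten} shows that only $k=0$ contributes to (\ref{main2}). Writing $\overline W$ for the zero frequency part of $W$ with the volume of time divided out, we have
\begin{equation}\label{average}
E(\Psi)=\frac{1}{\pi ig_o^2}\,\overline W(\Psi,c\tilde c\,U_0).
\end{equation}
For the clock (\ref{flatclock}), $U_0=\partial X^0\bp X^0+\partial Y\bp Y$. On ZZ-branes, the coefficient of $k^2$ in $\chi_k$ is $\frac12(X^0)^2-\frac14\varphi$, where $\varphi=\partial_h\Phi_h|_{h=0}$. The operator $\partial\bp\varphi$ is a primary of weight $(1,1)$, and its one-point function is $-\partial\bp\log|z-\bar z|^2=2|z-\bar z|^{-2}$. It therefore has the same correlators as $2\Phi_1$, and
\begin{equation}\label{U0}
U_0=\partial X^0\bp X^0-\tfrac12\Phi_1 .
\end{equation}
The second term is the Liouville cosmological constant operator. It plays the role that the ghost dilaton plays in Sen's formula for the energy.

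The two terms of (\ref{U0}) have the same one-point function, $-\frac12|z-\bar z|^{-2}$. They contribute equally for a solution built from the total matter stress tensor and the ghosts, such as the tachyon vacuum. For these we get $E=\frac{2}{\pi ig_o^2}\overline W(\Psi,V_D)$, which is the formula of \cite{BI}. For the rolling tachyon we will see that the second term does not contribute, and we get the relation of \cite{CMY}, whose coefficient is half as large. Thus no multiple of $V_D$ measures the energy of both solutions, whereas (\ref{U0}) does.\footnote{The antighost conditions of section \ref{sec:clock} matter here. The operator $X^0(c\partial X^0-\tilde c\bp X^0)+\frac14(\partial c-\bp\tilde c)$ is a primary of weight $(0,0)$ with BRST variation $-2V_D$, but it is not annihilated by $b_0$. Applying (\ref{central}) to such operators would miss the second term of (\ref{U0}).}

To compare with boundary states, we may combine (\ref{main2}) with Ellwood's relation \cite{Ellwood}. In our conventions it reads $W(\Psi,c\tilde cU)=\frac{1}{2\pi i}(\langle U\rangle_\Psi-\langle U\rangle_0)$, in terms of matter one-point functions at the center of the unit disc. Since $\langle U\rangle_0=-1$, any solution obeying this relation has
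\begin{equation}\label{bcft}
E=E_0\left(\frac{\langle U\rangle_\Psi}{\langle U\rangle_0}-1\right),\qquad E_0=\frac{1}{2\pi^2g_o^2}.
\end{equation}
The tachyon vacuum gives $-E_0$, as it should. The deformation $\tilde\lambda\cosh(X^0-u)$ multiplies the zero frequency one-point functions of the two terms in (\ref{U0}) by $\cos2\pi\tilde\lambda$ and by $1$ \cite{Sen02}, so that
\begin{equation}\label{senenergy}
E=-E_0\sin^2\pi\tilde\lambda .
\end{equation}
Finally, a boost $X^\pm\to e^{\pm\beta}X^\pm$ multiplies the one-point functions of the two terms in (\ref{Uflat}) by $e^{\pm\beta}$. A moving brane, which is a secular solution, thus has $E=E_0(\cosh\beta-1)$. The T-dual statement is the Born--Infeld energy of a constant electric field, which was tested at quartic order in \cite{BEF3}.

\section{General vertices and Sen's charges}
\label{sec:general}

A generic background has no clock, and a generic closed string symmetry need not have an admissible lift. Neither is required if the closed string is inserted with a local coordinate of its own.

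We now allow arbitrary open string vertices, and complete them with compatible disc vertices for one closed string and $n\geq1$ open strings \cite{Zwiebach}. For Witten's vertex, see also \cite{KOZ}. Closed string states are annihilated by $b_0-\tilde b_0$ and $L_0-\tilde L_0$, and are otherwise unrestricted. Let $W(\Psi,V)$ be the sum of these disc vertices, normalized so that its term linear in $\Psi$ is the correlator of $V$ with $\Psi$. Leaving one open string leg free defines an open string field $e_V(\Psi)$ with the ghost number of $V$. At ghost number two, $\delta W(\Psi,V)=\langle\delta\Psi,e_V(\Psi)\rangle$.

We use the part of the open-closed master equation that is of disc order and linear in the closed string field \cite{Zwiebach,KS}. It states that
\begin{equation}\label{master}
W(\Psi,Q_B\Lambda)=\langle e_\Lambda(\Psi),\cE(\Psi)\rangle
\end{equation}
for every $\Psi$ and every localized $\Lambda$ of ghost number one. Taking the Euler--Lagrange derivative gives
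\begin{equation}\label{Ne}
\cN_{e_\Lambda}(\Psi)=e_{Q_B\Lambda}(\Psi).
\end{equation}
This identity involves no integral over time. It holds frequency by frequency, and hence also for extended and retarded $\Lambda$.

Now let $\Lambda$ be extended and $Q_B$-closed. By (\ref{Ne}), $e_\Lambda$ is a symmetry of the open string action. Let $\widehat\Lambda$ be any lift, for instance $\sigma\Lambda$. Then $Q_B\widehat\Lambda$ is localized, and $e_{\widehat\Lambda}$ is a lift of $e_\Lambda$ by (i). Using this lift in (\ref{Hdef}), we find on every solution
\begin{equation}\label{general2}
H_\Lambda\equiv H_{e_\Lambda}=-\frac{1}{g_o^2}\int_0^1ds\,\langle\Psi,e_{Q_B\widehat\Lambda}(s\Psi)\rangle=-\frac{1}{g_o^2}W(\Psi,Q_B\widehat\Lambda),
\end{equation}
which is (\ref{general}).

To compare with \cite{Sen04}, let $\Lambda(k)=e^{kt}\Lambda$, and define $\zeta(k)$ by $Q_B\Lambda(k)=k\,\zeta(k)$. For $\widehat\Lambda=\sigma\Lambda$, (\ref{general2}) becomes
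\begin{equation}
H_\Lambda=-\frac{1}{g_o^2}\,W\!\left(\Psi,\int_\Gamma\frac{dk}{2\pi i}\,\tilde\rho(k)\zeta(k)\right).
\end{equation}
Up to normalization this is Sen's charge, averaged over time with the weight $\rho$. The role of the boundary state is played by the closed string source $W(\Psi,\cdot)$ of the solution. By (\ref{hamilton}), each of Sen's charges generates the corresponding transformation $e_\Lambda$ on the open string phase space. As $\Lambda$ may depend explicitly on time, this includes boosts, and the charges associated with the discrete states of $c=1$ string theory.

It remains to identify $e_\Lambda$ for the familiar symmetries. Let $J$ and $\tilde J$ be holomorphic and antiholomorphic primary matter currents that agree on the boundary. Let $P_J$ be the integral of $\frac{1}{2\pi i}(Jdw-\tilde Jd\bar w)$ along the open string, and let $\Lambda_J=\frac{1}{2\pi i}(cJ-\tilde c\tilde J)$. In Appendix \ref{app:current} we extend (\ref{HS}) to arbitrary vertices, in the form
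\begin{equation}\label{current}
e_{\Lambda_J}(\Psi)=P_J\Psi+Q_\Psi\epsilon(\Psi)+M(\Psi)\cE(\Psi),\qquad M^{\sf T}=-M.
\end{equation}
By section \ref{sec:gauge}, the Noether charge of the linear transformation $P_J\Psi$ is then $H_{\Lambda_J}$. For $J=\partial X^0$, this proves that the two definitions of the energy agree for any spatial BCFT and any vertices. If a clock exists we may use the lift (\ref{Lhat}). Equation (\ref{main}) then holds as written, with $W$ the generalization of the Ellwood invariant to nonpolynomial OSFT that appears in \cite{BEF3}.

\section{The phase space of $N$ ZZ-branes}
\label{sec:zz}

The OSFT of $N$ ZZ-branes is expected to be a gauged matrix quantum mechanics \cite{MV,KMSeib}, and an argument in boundary string field theory was given in \cite{TT}. In this section we derive the classical statement from cubic OSFT. We consider complex solutions that are formal series $\Psi=\sum_{r\geq1}\tau^r\Psi_r$ with extended coefficients, modulo gauge transformations whose $\tau^0$ term is a constant invertible matrix.

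We need two facts about a single brane. The first is that the rolling tachyon solution starting with $\lambda\,c\cosh(X^0-u)$ exists to all orders \cite{KO}. Its $n$-th order term has frequencies $n,n-2,\dots,-n$ and no secular terms. In the variables $a_\pm=\frac\lambda2e^{\mp u}$ it therefore reads
\begin{equation}\label{roll}
\Psi_{\rm roll}(a)=\sum_{m+n\geq1}a_+^ma_-^n\,\psi_{m,n},\qquad \partial_t\psi_{m,n}=(m-n)\psi_{m,n},
\end{equation}
with $\psi_{1,0}=ce^{X^0}$ and $\psi_{0,1}=ce^{-X^0}$. The second fact, derived in Appendix \ref{app:coh}, is that the cohomology of $Q_B$ on extended fields at ghost numbers zero and one is
\begin{equation}\label{coh}
H^0=\mathbb C\,\bI,\qquad H^1=\mathbb C\,\psi_{1,0}\oplus\mathbb C\,\psi_{0,1}.
\end{equation}

\subsection{Completeness of the rolling tachyons}

For $N\times N$ matrices $A_\pm=O(\tau)$, we define $\Psi_{\rm roll}(A)$ by (\ref{roll}), with the factors ordered as written. The equation of motion for a single brane implies
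\begin{equation}\label{Eroll}
\cE(\Psi_{\rm roll}(A))=\sum A_+^m\,[A_-^n,A_+^{m'}]\,A_-^{n'}\;\psi_{m,n}*\psi_{m',n'},
\end{equation}
and so commuting matrices give solutions. We claim that every solution is gauge equivalent to one of these.

We proceed by the usual obstruction argument. Suppose that, after a gauge transformation,
\begin{equation}\label{induct}
\Psi=\Psi_{\rm roll}(A)+\tau^r\Delta+O(\tau^{r+1}),\qquad [A_+,A_-]=\tau^rG+O(\tau^{r+1}).
\end{equation}
This holds for $r=1$ with $A_\pm=0$. By (\ref{Eroll}), the equation of motion at order $\tau^r$ is
\begin{equation}\label{obstruction}
Q_B\Delta=G\;\psi_{0,1}*\psi_{1,0}.
\end{equation}
We pair each matrix element of this equation with the localized field $(Q_B\Theta)\bI$. The left-hand side gives zero by (ii), even if $\Delta$ has secular terms. By (\ref{OmegaW}) and (\ref{wronskian}), the right-hand side gives $-2G$. Hence $G=0$ and $Q_B\Delta=0$.

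By (\ref{coh}) we can now write $\Delta=B_+\psi_{1,0}+B_-\psi_{0,1}+Q_B\epsilon$. A gauge transformation of order $\tau^r$ removes the last term. The shift $A_\pm\to A_\pm+\tau^rB_\pm$ absorbs the other two, and changes the commutator only at order $\tau^{r+1}$. This establishes (\ref{induct}) with $r$ replaced by $r+1$, and the claim follows.

\subsection{Residual gauge equivalence}

Pairs of matrices that are simultaneously conjugate clearly give gauge equivalent solutions. Conversely, suppose that a gauge transformation $\mathcal G$ relates the solutions of two commuting pairs $A$ and $A'$. This means $\nabla\mathcal G=0$, where
\[
\nabla B=Q_BB+\Psi_{\rm roll}(A)*B-(-1)^BB*\Psi_{\rm roll}(A'),\qquad\nabla^2=0.
\]
Assume inductively that, for some matrix $g$ and string field $\beta$,
\begin{equation}
\mathcal G=g\bI+\nabla\beta+\tau^r\Delta+O(\tau^{r+1}),\qquad A_\pm g-gA'_\pm=\tau^rC_\pm+O(\tau^{r+1}).
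\end{equation}
This holds for $r=1$, with $\beta=0$ and $g$ the leading term of $\mathcal G$. At order $\tau^r$, the equation $\nabla\mathcal G=0$ reads $Q_B\Delta+C_+\psi_{1,0}+C_-\psi_{0,1}=0$. By (\ref{coh}), $C_\pm=0$ and $\Delta=g_r\bI+Q_B\beta_r$. Absorbing $g_r$ and $\beta_r$ into $g$ and $\beta$ advances the induction. We conclude that $A'_\pm=g^{-1}A_\pm g$.

\subsection{Symplectic form and Hamiltonian}

We begin with $N=1$. By (\ref{average}), the energy is a function of $s=a_+a_-$,
\begin{equation}\label{nu}
E=-\frac{2}{g_o^2}\,\nu(s),\qquad \nu(s)=\frac{i}{2\pi}\sum_{n\geq1}s^n\,\overline W(\psi_{n,n},c\tilde c\,U_0).
\end{equation}
Time translation is the vector field $a_+\partial_{a_+}-a_-\partial_{a_-}$. Hamilton's equation (\ref{hamilton}) then fixes $\Omega=2g_o^{-2}\nu'(s)\,da_+\wedge da_-$, and (\ref{wronskian}) gives $\nu'(0)=1$. The change of variables $z_\pm=a_\pm\sqrt{\nu(s)/s}$ is therefore an invertible power series, and it brings these expressions to the form
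\begin{equation}\label{one}
\Omega=\frac{2}{g_o^2}\,dz_+\wedge dz_-,\qquad E=-\frac{2}{g_o^2}\,z_+z_-.
\end{equation}

For general $N$ we set $Z_\pm=z_\pm(A_+,A_-)$, which is a bijection of commuting pairs. Since the energy is linear in the string field, it is the trace of (\ref{nu}). To evaluate $\Omega$, let $\delta_1,\delta_2$ be variations that preserve $[A_+,A_-]=0$. For power series $f_0,f,g$ in $A_\pm$, define
\begin{equation}
\gamma(f_0;f,g)=\tr f_0\left(\delta_1f\,\delta_2g-\delta_1g\,\delta_2f\right).
\end{equation}
All such series commute with each other, which implies $[\delta_if,g]=[\delta_ig,f]$. Therefore
\begin{align}
\gamma(f_0;fh,g)-\gamma(f_0f;h,g)-\gamma(f_0h;f,g)
&=\tr f_0\left([\delta_1f,h]\,\delta_2g-[\delta_1g,f]\,\delta_2h\right)\nonumber\\
&=\tr f_0\,\delta_1f\left([h,\delta_2g]-[g,\delta_2h]\right)=0.
\end{align}
This Leibniz rule, together with antisymmetry in $f$ and $g$, shows that $\gamma$ is a linear function of the two-form $f_0\,df\wedge dg$ in the variables $a_\pm$.

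Let $f_\alpha$ denote the monomials in (\ref{roll}). The symplectic form (\ref{OmegaW}) equals $\frac12\sum\omega_{\alpha\beta}\gamma(1;f_\alpha,f_\beta)$, with antisymmetric coefficients $\omega_{\alpha\beta}=g_o^{-2}\int(Q_B\Theta)\bI*\psi_\alpha*\psi_\beta$ that do not depend on $N$. The corresponding two-form is the one in (\ref{one}), and so $\Omega=2g_o^{-2}\gamma(1;z_+,z_-)$. In summary, the perturbative phase space consists of the pairs $Z_\pm$, modulo conjugation, with
\begin{equation}\label{mqm}
[Z_+,Z_-]=0,\qquad \Omega=\frac{2}{g_o^2}\tr dZ_+\wedge dZ_-,\qquad E=-\frac{2}{g_o^2}\tr Z_+Z_- .
\end{equation}
These are the Gauss law, symplectic form and Hamiltonian of the gauged matrix quantum mechanics
\begin{equation}
L=\frac{1}{2g_o^2}\tr\left[(D_tT)^2+T^2\right],
\end{equation}
evaluated on its general temporal gauge solution $T=Z_+e^t+Z_-e^{-t}$. For one brane, comparison with (\ref{senenergy}) gives $T=\pi^{-1}\sin(\pi\tilde\lambda)\cosh(t-u)$, which is the eigenvalue trajectory proposed in \cite{MV,KMSeib} up to normalization.

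\section{Discussion}

We have shown that the Noether charges of the symmetries that classical OSFT inherits from the closed string are measured by its coupling to closed strings. The reason is that a charge does not depend on how its symmetry is switched on, and a time-dependent closed string gauge transformation is one way of switching it on. In the cubic theory this makes the energy a linear functional of the solution. That functional contains the static formula of \cite{BI} and the rolling tachyon formula of \cite{CMY}, and accounts for the factor of two between them.

Our results have several limitations. We have not proved Ellwood's conjecture, which is still needed to pass from $W(\Psi,\cdot)$ to the boundary state of a given BCFT. Our treatment of boundary terms applies to the extended fields of section \ref{sec:time} on a static reference brane. For other time dependences, such as a rolling tachyon at finite $\tilde\lambda$ that is not expanded in a power series, the analogues of (i) and (ii) would have to be checked. Finally, the equivalence (\ref{mqm}) is classical and perturbative. It does not exclude further components of the phase space, and says nothing about the behavior of the solutions near the fermi surface $\tilde\lambda=\frac12$. Since (\ref{general}) does not require a solution to be connected to the reference brane, it may help in identifying such components through their charges.

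\appendix

\section{OSFT conventions}
\label{app:conv}

We set $\alpha'=1$, with $X^0(z)X^0(0)\sim\frac12\log|z|^2$ in the bulk. The operator $e^{kX^0}$ has weight $(\frac{k^2}4,\frac{k^2}4)$ in the bulk and $k^2$ on the boundary. On the upper half plane $\langle c(z_1)c(z_2)c(z_3)\rangle=z_{12}z_{13}z_{23}$, and the matter partition function of one brane is normalized to $\int dt$. The field $\Psi=c\,T(X^0)$ then has the free Lagrangian $\frac{1}{2g_o^2}(\dot T^2+T^2)$.

The left half of the string is $w=e^{i\theta}$ with $0\leq\theta\leq\frac\pi2$. The product $A*B$ glues the right half of $A$ to the left half of $B$, and $\langle A,B\rangle=\int A*B$ includes the Chan--Paton trace. The Ellwood invariant is
\begin{equation}
W(\Psi,V)=\big\langle V(i)\,f\circ\Psi(0)\big\rangle_{\rm UHP},\qquad f(w)=\frac{2w}{1-w^2}.
\end{equation}
These conventions follow \cite{BP}. Overall signs in (\ref{OmegaW}) and (\ref{main2}) depend on them, and our comparisons with \cite{BI,CMY} are understood up to such signs.

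\section{Current symmetries for general vertices}
\label{app:current}

Here we derive (\ref{current}). The method is an open string version of the one used by Sen and Zwiebach to prove background independence \cite{SZ}.

Consider discs with $n$ cyclically ordered boundary punctures and coordinate half-discs, which may touch but not overlap. Let $R$ be what remains of the disc when the regions $|w_i|<1$ are removed. Let $\mathcal P_n$ be the space of such discs with a marked point $z\in R$, and let $\cB_n\subset\mathcal P_n$ be the locus where $z$ lies on the worldsheet boundary. We work with cyclically symmetric real chains $\cC=\sum_n\cC_n$ in these spaces.

Integrating the string measure over $\cC$, with $\Lambda_J$ inserted at $z$, defines a functional $f[\cC]$ of the Batalin--Vilkovisky (BV) string field, which has components $\Psi^{(p)}$ of every ghost number $p$. No local coordinate is needed at $z$, because $\Lambda_J$ is admissible. Let $\cV=\sum_{n\geq3}\cV_n$ be the open string vertices, and let $\{\,,\}$ denote open string sewing. The operator $\mathbf d=\partial+\{\cV,\cdot\}$ is nilpotent, and $f[\mathbf d\cC]$ is proportional to the BV bracket $(S,f[\cC])$ \cite{Zwiebach}.

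The measure has two special properties. First, it has no component along $dz\wedge d\bar z$, since $b_{-1}\tilde b_{-1}\Lambda_J=0$. Second, it vanishes on $\cB_n$, since both $\Lambda_J$ and $Jdz-\tilde Jd\bar z$ vanish along the boundary. We may therefore work modulo chains in $\cB_n$.

We compare two $\mathbf d$-closed chains whose components have dimension $n-1$. The first, $\cC$, consists of the open-closed vertices. It is closed by the master equation, and $f[\cC]$ generates $e_{\Lambda_J}$.

The second, $\cC'$, has $\cC'_1=0$. Its component $\cC'_2$ is the strip of zero length with $z$ running along the string, oriented so that $f[\cC'_2]$ generates $P_J\Psi$. For $n\geq3$, $\cC'_n$ consists of the surfaces of $\cV_n$ with $z$ ranging over $R$. These components do not contribute to $f[\cC']$, by the first property above. To see that $\mathbf d\cC'=0$, note that $\partial\cC'_n$ has three parts. The part over $\partial\cV_n$ consists of surfaces sewn from two vertices, with $z$ on one of the two, and it cancels the terms $\{\cV_l,\cC'_m\}$ with $m\geq3$. The part where $z$ runs along the $n$ semicircles $|w_i|=1$ cancels $\{\cV_n,\cC'_2\}$, for the appropriate orientation of $R$. The remaining part lies in $\cB_n$.

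We now solve $\cC-\cC'=\mathbf d\cK$, or
\begin{equation}\label{Keq}
\partial\cK_n=\cC_n-\cC'_n-\sum_{m<n}\{\cV_{n-m+2},\cK_m\}\quad{\rm mod}\ \cB_n,
\end{equation}
by induction on $n$. Since $\mathbf d^2=0$, the right-hand side is a relative cycle of dimension $n-1$ once the lower equations hold. The space of punctured discs with local coordinates is contractible, and $R$ is contractible and meets the worldsheet boundary in $n$ arcs. Hence $(\mathcal P_n,\cB_n)$ has the homology of a disc relative to $n$ points. This is $\mathbb R^{n-1}$ in degree one, and zero in all other degrees. So (\ref{Keq}) can be solved for every $n\neq2$, and averaging makes the solution cyclic. In particular, $\cK_1$ is a path that brings $z$ from the boundary to its position in $\cC_1$.

For $n=2$, the chain $\cC_2-\{\cV_3,\cK_1\}$ is a single path along which $z$ moves from one boundary arc to the other. The same is true of $\cC'_2$, and so the two are homologous if their orientations agree. This is unaffected by continuous deformations of the vertices, and can be checked for Witten's vertex with the closed string at the midpoint. There $\cC_2=0$ and $\cK_1$ is the half string, and the agreement is precisely (\ref{HS}).

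We have shown that $f[\cC]-f[\cC']$ is proportional to $(S,f[\cK])$. Consider the terms that are linear in the antifield $\Psi^{(2)}$ and otherwise contain only the classical field $\Psi$. On the left they are $\langle e_{\Lambda_J}(\Psi)-P_J\Psi,\Psi^{(2)}\rangle$. By ghost number counting, the only terms of $f[\cK]$ that contribute on the right have the form
\[
\langle\epsilon(\Psi),\Psi^{(3)}\rangle+\tfrac12\langle M(\Psi)\Psi^{(2)},\Psi^{(2)}\rangle .
\]
Here $M$ is antisymmetric, because the coefficients of $\Psi^{(2)}$ are Grassmann odd. Up to constants that we absorb into $\epsilon$ and $M$, their bracket with $S$ is $\langle Q_\Psi\epsilon+M\cE,\Psi^{(2)}\rangle$. This proves (\ref{current}).

\section{BRST cohomology on the ZZ-brane}
\label{app:coh}

Here we derive (\ref{coh}). The operator $Q_B$ preserves the oscillator level $\ell$, counted from $c_1|0\rangle$, and the frequency $k$. On polynomials times $e^{kt}$, the operator $L_0=\partial_t^2+\ell-1$ is invertible unless $k^2=1-\ell$. When it is invertible, $b_0/L_0$ is a contracting homotopy. Three cases remain.

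At $\ell=0$ we have $Q_B(cf)=\partial c\,c\,(f''-f)$, and there are no states of ghost number zero. This gives the two classes $ce^{\pm X^0}$ in $H^1$.

At $\ell=1$ and $k=0$, the states of ghost number zero are polynomials $f(X^0)$, with
\[
Q_Bf=c\,\partial_yX^0f'+\partial c\,f'',
\]
where $\partial_y$ is the derivative along the boundary. The closed ones are the constants, whose class is that of $\bI$. A state of ghost number one has the form $c\,\partial_yX^0f_1+\partial c\,f_2$, and $f_1$ can be removed by adding an exact state. The BRST variation of what remains contains the term $c\,\partial^2c\,f_2$, so it is closed only if $f_2=0$. There is no contribution to $H^1$.

At $\ell\geq2$, consider first pure exponentials. The $X^0$ Fock module has $c=1$ and weight $1-\ell<0$. The Kac determinant at $c=1$ has no zeros at negative weight, so this module is an irreducible Verma module. Its product with the irreducible $c=25$ vacuum module is then free over the algebra generated by the $L_{-n}$, $n>0$, and carries a nondegenerate Hermitian form. For such a module, the vanishing theorem of \cite{FGZ} states that the cohomology relative to $b_0$ is concentrated at a single ghost number. Its dimension is thus given, up to sign, by the coefficient of $q^\ell$ in
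\begin{equation}
\prod_{n\geq2}\frac{1}{1-q^n}\;\prod_{n\geq1}\frac{1}{1-q^n}\;\prod_{n\geq1}(1-q^n)^2=1-q,
\end{equation}
which is zero. The relative cohomology vanishes, and with it the absolute cohomology. Finally, $Q_B$ does not raise the degree of a polynomial multiplying $e^{kt}$, and it acts on the leading coefficient as it does on pure exponentials. A closed state can therefore be reduced to zero, one degree at a time, by subtracting exact states.

\end{document}
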